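\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Rc}{\nu_{\rm c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact Critical Exponents in a Model of a Sheared Granular Material}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the jamming rheology of soft frictionless grains whose contacts dilate and collapse under shear. For a stack of rough layers, and for a class of fixed isostatic networks, we prove from the equation of motion that a critical volume fraction exists, and we determine the exponents of the infinite system. When the kinetic temperature sets the dissipation time, the critical shear stress and pressure vary as the power $4/11$ of the shear rate for Hookean contacts and $1/2$ for Hertzian contacts. The Bagnold coefficient diverges with the exponent $9/2$. The upper and lower bounds agree up to logarithms of the shear rate. We also obtain a friction law with the exponent $4/9$ and the range in which it holds at a given pressure.
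\end{abstract}

\maketitle

\section{Introduction}

Dense assemblies of grains, droplets, or bubbles flow under an arbitrarily small stress below a certain volume fraction $\Rc$, and they possess a yield stress above it \cite{LiuNagel,OHern}. Near $\Rc$, the shear stress $\sigma$ and the pressure $p$ are singular functions of the shear rate $\gamma$. One would like to calculate these singularities from the motion of the constituents.

For granular materials, a central example is the friction law
\begin{equation}
\frac{\sigma}{p}-\mu_0\simeq I^{\phi},
\qquad I=\gamma\sqrt{\frac{m}{pa}},
\label{friction}
\end{equation}
where $m$ and $a$ are the mass and the diameter of a grain. Hatano, Otsuki, and Sasa \cite{HOS} connected it with the power laws
\begin{equation}
\sigma\propto\gamma^{\alpha},\qquad p\propto\gamma^{\beta},
\label{power}
\end{equation}
which they observed numerically at $\Rc$. They proposed $\alpha=5/7$, $\beta=4/7$, and $\phi=1/5$, with $\mu_0=0$. One of their hypotheses, which they tested, is that energy is lost in the time $a\sqrt{m/T}$, where $T$ is the kinetic temperature. The others prescribe the form of the stresses and include a Ginzburg-Landau equation. They left three questions open: a derivation from a microscopic model, the exponents for Hertzian contacts, and the reason for the wide range of Eq.~(\ref{friction}).

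Later simulations supported critical scaling \cite{OT07,Hatano08}, but with $\alpha=\beta$ and $\mu_0>0$ \cite{PR,VOT}. Below $\Rc$, the Bagnold coefficient $p/\gamma^2$ diverges as $(\Rc-\nu)^{-\beta_{\rm B}}$, with $\beta_{\rm B}=5.0\pm0.4$ for disks \cite{VOT}. The phenomenological theory of Ref.~\cite{OH} gives $\beta_{\rm B}=4$ and $\beta=2/5$. The theory of Ref.~\cite{DDLW}, which assumes that a flowing state resembles a destabilized solid, gives $\beta_{\rm B}\simeq5.7$. Reference \cite{Tighe10} gives a scaling model for viscous particles. All of these theories rest on scaling hypotheses. Rigorous critical flow curves are known for the H\'ebraud-Lequeux equation \cite{HL}, a mean-field equation for the stress distribution that contains no particle motion. We know of no interacting particle model for which the rheological exponents of jamming have been proved.

In this paper, we give such a proof. We simplify the geometry by fixing the neighbors of each grain, and we retain the dissipation time of Ref.~\cite{HOS} as part of the model. Inertia and the opening and closing of contacts are treated without approximation, and no scaling form is assumed. We obtain the equation of state on both sides of $\Rc$ and thereby answer the three questions within this model. We do {\it not} prove that freely rearranging spheres have the same exponents.

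\section{Model and main results}

Consider a periodic stack of $M$ frictionless rough layers with a fixed total height. Each layer slides over the one below at the imposed speed $\gamma a$, as in the picture of Bagnold \cite{Bagnold}, and is free to move in the normal direction. We set $m$, $a$, and the contact stiffness to unity, and write $\Gamma$, $\Sigma$, and $\Pi$ for the dimensionless shear rate, shear stress, and pressure. Then $I=\Gamma/\sqrt{\Pi}$.

At the contact $c$ between two layers, sliding raises an asperity height $h_c\ge0$, which occasionally collapses \cite{fn:slider}. We take
\begin{equation}
\dot h_c=\Gamma(b+\chi h_c)
\label{climb}
\end{equation}
between collapses, with a slope $b>0$ and a curvature parameter $\chi\ge0$. A collapse lowers $h_c$ by $\min(h_c,1)$ and occurs at the rate $\Gamma(1+\chi)\max(h_c,1)$. The mean drift of $h_c$ is therefore $\Gamma(b-h_c)$. The $h_c$ are independent and share a stationary law with an exponential moment \cite{fn:h}. The variable $y_c=h_c-b$ has zero mean and a variance $\kappa>0$, and its conditional mean decays as $e^{-\Gamma t}$.

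Let $u$ be the vector of normal displacements, and put $(Su)_c=u_{c+1}-u_c$. The gap, the overlap, and the force at a contact are
\begin{gather}
g_c=(Su)_c+\Delta-y_c,\label{gap}\\
\delta_c=\max(-g_c,0),\qquad f_c=\delta_c^{\,q},
\end{gather}
where $q\ge1$. The values $q=1$ and $3/2$ correspond to Hookean and Hertzian contacts. The free height per layer $\Delta$ is proportional to $\Rc/\nu-1$, where $\Rc$ denotes the volume fraction at which the layers touch on average. We write $\Delta_\pm=\max(\pm\Delta,0)$. The equation of motion is
\begin{equation}
\dot u=v,\qquad \dot v=S^{\sf T}f-\zeta v,
\label{eom}
\end{equation}
with a drag relative to the mean flow, as in Ref.~\cite{Durian}. The components in $\ker S$ decouple and are set to zero.

By a steady state we mean an invariant law of the Markov process $(u,v,h)$. With $\E$ its expectation, we write $\bra x\ket=M^{-1}\E\sum_c x_c$ and $\bra x,z\ket=M^{-1}\E\,(x\cdot z)$. The tangential force on a frictionless slope is the normal force times the slope. Hence
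\begin{equation}
\Pi=\bra f\ket,\quad \Sigma=\bra f(b+\chi h)\ket,\quad T=\bra v,v\ket .
\end{equation}
The dissipation time of Ref.~\cite{HOS} is imposed by requiring that the constant $\zeta$ satisfy
\begin{equation}
\zeta^2=T+\Gamma^2 .
\label{closure}
\end{equation}
The term $\Gamma^2$ represents the mean relative speed of neighbors and turns out to be negligible near $\Rc$.

Only two properties of $S$ will be used. We therefore allow $S$ to be the rigidity matrix of any network of $M$ contacts that has them. Put $A=SS^{\sf T}$, whose spectrum was related to suspension flow in Ref.~\cite{LDW}. Let $P_\omega$ project on the eigenvectors of $A$ with eigenvalues at most $\omega^2$, and let $\tr$ denote the trace divided by $M$. For some $K\ge1$ and $\omega_0$, we require the following.

(N1) There is a self-stress $w$, that is, $S^{\sf T}w=0$, with $K^{-1}\le w_c\le K$.

(N2) We have $\|S\|\le K$ and
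\begin{equation}
(P_\omega)_{cc}\le K\omega,\qquad \tr P_\omega\ge\omega/K
\label{plateau}
\end{equation}
for all $c$ and $\omega_0\le\omega\le1$.

Condition (N2) expresses the flat density of states that characterizes isostatic solids \cite{plateau}. For the stack, $w_c=1$, the eigenvalues are $4\sin^2(\pi j/M)$, and all contacts are equivalent. Both conditions hold with $K=2\pi$ and $\omega_0=1/M$. They also hold for the kagome lattice in two dimensions and the pyrochlore lattice in three \cite{fn:lattice}.

We now state the results. Put $L=\ln(1/\Gamma)$. The letter $C$ denotes positive constants that depend only on $(q,b,\chi,K)$. We write $X\lesssim Z$ for $X\le CL^{C}Z$, and $X\approx Z$ when this holds in both directions. Let $\Gamma$ be sufficiently small, let $|\Delta|\le1$, and let the system be so large that $\omega_0\le\Gamma^3$. Then steady states satisfying Eq.~(\ref{closure}) exist, and all of them have the following properties, uniformly in $M$.

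(i) For fixed $\Delta>0$, both $\Sigma$ and $\Pi$ vanish as $\Gamma\to0$. For $\Delta<0$, we have $\Sigma\ge b\Pi\ge b(|\Delta|/K^2)^q$. Thus a yield stress appears precisely at $\Rc$.

(ii) In the window $|\Delta|\le L^{-10}$, we have $\Sigma/\Pi=\mu_0+O(L^{-2})$ with $\mu_0=(1+\chi)b$, and
\begin{equation}
\Delta_++\Pi^{1/q}\approx\Delta_-+I^{4/9}.
\label{eos}
\end{equation}
With $\Delta_*=\Gamma^{4/(2q+9)}$, this gives
\begin{equation}
\Sigma\approx\Pi\approx
\begin{cases}
\Gamma^2\Delta^{-9/2}, & \Delta\ge\Delta_*,\\
\Gamma^{4q/(2q+9)}, & |\Delta|\le\Delta_*,\\
|\Delta|^q, & \Delta\le-\Delta_* .
\end{cases}
\label{regimes}
\end{equation}

(iii) If $\chi>0$ and $0\le\Delta\le L^{-10}$, then
\begin{equation}
\Sigma/\Pi-\mu_0\approx I^{4/9}.
\label{mu}
\end{equation}

The window contains every path $\Delta=\pm\Gamma^x$ with $x>0$, so the exponents are determined exactly:
\begin{equation}
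\alpha=\beta=\frac{4q}{2q+9},\qquad \beta_{\rm B}=\frac92,\qquad \phi=\frac49 .
\label{exponents}
\end{equation}
In particular, $\beta=4/11$ for Hookean contacts \cite{fn:foam} and $\beta=1/2$ for Hertzian contacts.

\section{Theoretical argument}

The mechanism can be seen from an estimate of the Harris type \cite{Harris}. The total height of $n$ contacts changes by $\sqrt n$ in the time $1/\Gamma$. If each contact can absorb a length $\rho$ by closing or by deforming, the change is absorbed locally only for $n>\rho^{-2}$. Moving $n=\rho^{-2}$ layers at the speed $\Gamma\sqrt n$ requires the pressure $\Pi\sim\zeta\Gamma\rho^{-3}$. Together with the energy balance $\zeta^3\sim\Gamma\Pi$, this suggests $\rho\sim I^{4/9}$.

The rest of this section is a proof, which does not rely on this estimate. We define
\begin{equation}
\rho=\Delta_++\Pi^{1/q}+\Gamma,\qquad \epsilon=\Gamma(\zeta+\Gamma),
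\end{equation}
and at first regard $\zeta\in[\Gamma,1]$ as a free parameter.

\subsection{Steady states and exact relations}

Let $V=\sum_c\delta_c^{q+1}/(q+1)$. Between collapses, Eqs.~(\ref{climb})--(\ref{eom}) give
\begin{align}
\frac{d}{dt}\Bigl(V+\frac{|v|^2}{2}\Bigr)&=\Gamma f\cdot(b+\chi h)-\zeta|v|^2,
\label{dH}\\
\frac{d}{dt}\Bigl(u\cdot v+\frac{\zeta|u|^2}{2}\Bigr)&=|v|^2+f\cdot(y-\Delta-\delta).
\label{dvir}
\end{align}
A collapse leaves $u$ and $v$ unchanged and cannot raise $V$.

We first check that the averages exist. By (N1),
\begin{equation}
w\cdot g=w\cdot(\Delta-y).
\label{volume}
\end{equation}
Hence $|g|$, and thus $|u|$, is at most a multiple of $1+|\delta|+|y|$. Adding $\zeta/2$ times Eq.~(\ref{dvir}) to Eq.~(\ref{dH}) and using Young's inequality, we find that $W=V+(|v|^2+|v+\zeta u|^2)/4$ obeys
\[
\dot W\le-c_1W+c_2(1+|y|)^{q+1}.
\]
Here $c_1,c_2>0$ may depend on $S$ and $\Gamma$, but not on $\zeta\in[\Gamma,1]$. All moments of $W$ thus remain bounded. The Krylov-Bogoliubov averaging argument yields a steady state, and every steady state has finite moments.

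Put $U=\bra f,\delta\ket$ and $Y=\bra f,y\ket$. Averaging Eqs.~(\ref{dH}) and (\ref{dvir}), we obtain the energy balance and the virial relation
\begin{align}
\Gamma\Sigma&=\zeta T+\Gamma D,\label{energy}\\
U+\Delta\Pi&=T+Y,\label{virial}
\end{align}
where $\Gamma D\ge0$ is the rate at which collapses remove elastic energy, per contact. By definition, we also have
\begin{equation}
\Sigma=\mu_0\Pi+\chi Y\ge b\Pi .
\label{stress}
\end{equation}

The key relation follows from the linear drift of $y$. Let $G$ be any constant matrix. Stationarity of $\bra Su,Gy\ket$ and of $\bra Sv,Gy\ket$ gives
\begin{align*}
\bra Sv,Gy\ket&=\Gamma\bra Su,Gy\ket,\\
\bra Af,Gy\ket&=(\zeta+\Gamma)\bra Sv,Gy\ket .
\end{align*}
Substituting $Su=g-\Delta+y$ and using the independence of the $y_c$, we arrive at
\begin{equation}
\bra f,AGy\ket=\epsilon\,\bigl[\kappa\tr G+\bra g,Gy\ket\bigr].
\label{key}
\end{equation}

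Two elementary bounds will be needed. First, let $s=1+1/q$, so that $\bra f^s\ket=U$. By H\"older's inequality, $\Pi$, $\Sigma$, and $|Y|$ are at most $CU^{1/s}$. Since Eq.~(\ref{energy}) gives $T\le\Sigma$, Eq.~(\ref{virial}) gives $U\le CU^{1/s}$. Therefore
\begin{equation}
U,\ \Pi,\ \Sigma,\ T,\ \rho\le C,\qquad \zeta T\le C\Gamma .
\label{apriori}
\end{equation}
Second, Eq.~(\ref{volume}) gives $\bra w\max(g,0)\ket=\Delta\bra w\ket+\bra w\delta\ket$. Since $\bra\delta\ket\le\Pi^{1/q}$, we have
\begin{equation}
\bra|g|\ket\le C\rho,\qquad \Delta_-\le K^2\Pi^{1/q}.
\label{meangap}
\end{equation}

Equation (\ref{closure}) can now be solved. For each $\zeta$, the steady states form a convex set, so their temperatures form an interval. The moment bounds and the continuity of the dynamics in $\zeta$ make the set of pairs $(\zeta,T)$ compact. A compact set whose fibers over an interval are nonempty intervals is connected. On this set, $T+\Gamma^2-\zeta^2$ is nonnegative at $\zeta=\Gamma$, and it is negative at $\zeta=1$ by Eq.~(\ref{apriori}). It therefore has a zero.

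\subsection{Correlations with the roughness}

We next bound the two correlations in Eq.~(\ref{key}) by the means of $f$ and $|g|$. Let $B$ be a constant matrix whose rows have Euclidean norm at most $r$. We claim that
\begin{align}
|\bra f,By\ket|&\le CLr\,(\Pi+\Gamma^{10}),\label{Bf}\\
|\bra g,By\ket|&\le CLr\rho .\label{Bg}
\end{align}

For some $\lambda>0$, we have $\E e^{ty_c}\le e^{Ct^2}$ when $|t|\le\lambda$. By independence, $X=By/r$ satisfies $\E e^{\lambda|X_c|}\le C$. Let $x$ be any random vector with $\bra|x|^s\ket^{1/s}\le C/\Gamma$. The terms with $|X_c|\le C_1L$ contribute at most $C_1L\bra|x|\ket$ to $|\bra x,X\ket|$. By H\"older's inequality, the remaining terms contribute at most $\Gamma^{10}$ when the constant $C_1$ is large. Thus
\begin{equation}
|\bra x,By\ket|\le CLr\,(\bra|x|\ket+\Gamma^{10}).
\label{trunc}
\end{equation}
The choice $x=f$ proves Eq.~(\ref{Bf}).

For the gaps, we have no higher moment that is uniform in $M$. We use instead the increment $x=g(t)-g(t-1/\Gamma)$. It satisfies $\bra|x|\ket\le C\rho$ and
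\[
\bra x^2\ket^{1/2}\le K\sqrt T/\Gamma+2\sqrt\kappa\le C/\Gamma ,
\]
so Eq.~(\ref{trunc}) applies because $s\le2$. The decay of the conditional mean of $y$ gives $\bra x,By(t)\ket=(1-e^{-1})\bra g,By\ket$. This proves Eq.~(\ref{Bg}).

\subsection{Upper and lower bounds}

For the upper bound on the pressure, let $G$ be $A^{-1}$ on the range of $1-P_\omega$ and zero on that of $P_\omega$. Then $y=P_\omega y+AGy$. The first inequality in Eq.~(\ref{plateau}) holds trivially for $\omega>1$ as well. Integration by parts gives, for $j=1,2$,
\[
(G^j)_{cc}\le2j\int_\omega^\infty\frac{K\omega'\,d\omega'}{\omega'^{\,2j+1}}\le2K\omega^{1-2j}.
\]
The rows of $P_\omega$ and $G$ thus have norms at most $C\omega^{1/2}$ and $C\omega^{-3/2}$, and $\tr G\le C/\omega$. From Eqs.~(\ref{key}), (\ref{Bf}), and (\ref{Bg}),
\[
|Y|\le CL\omega^{1/2}(\Pi+\Gamma^{10})+C\epsilon\,(\omega^{-1}+L\rho\,\omega^{-3/2}).
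\]
We choose $\omega=(\theta\rho/L)^2$ with a small constant $\theta$. This exceeds $\Gamma^3\ge\omega_0$. Since $\epsilon\ge\Gamma^2$ and $\rho\le C$, the term with $\Gamma^{10}$ can be absorbed, and
\begin{equation}
|Y|\le\tfrac14\rho\Pi+CL^4\epsilon/\rho^2 .
\label{Ybound}
\end{equation}
On the other hand, Jensen's inequality gives $U\ge\Pi^{1+1/q}$, so Eq.~(\ref{virial}) implies
\begin{equation}
(\rho-\Delta_--\Gamma)\Pi\le T+Y .
\label{Ylow}
\end{equation}
Combining the last two inequalities, we conclude that
\begin{equation}
\rho\le2(\Delta_-+\Gamma)\quad\text{or}\quad
\Pi\rho^3\le4T\rho^2+CL^4\epsilon .
\label{upper}
\end{equation}

For the lower bound, suppose that $\rho\le4L^{-10}$. We use Eq.~(\ref{key}) with $G=P_\omega$ and $\omega=(C_2L\rho)^2\in[\omega_0,1]$. By Eq.~(\ref{Bg}), $|\bra g,P_\omega y\ket|\le C\omega/C_2$. For a large constant $C_2$, the bracket in Eq.~(\ref{key}) is thus at least $\kappa\omega/2K$. The rows of $AP_\omega$ have squared norms $(A^2P_\omega)_{cc}\le K\omega^5$. Equation (\ref{Bf}) then gives $\epsilon\omega\le CL\omega^{5/2}(\Pi+\Gamma^{10})$, that is,
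\begin{equation}
\epsilon\le CL^4\,\Pi\rho^3 .
\label{lower}
\end{equation}
Using $\epsilon\ge\Gamma^2$ and Eq.~(\ref{Ybound}), we deduce
\begin{equation}
I\le CL^{-13},\qquad |Y|\le CL^8\rho\Pi\le CL^{-2}\Pi .
\label{small}
\end{equation}

Under the same supposition, we can bound the energy lost in collapses. One collapse removes at most $\min(f_c\delta_c,f_c)$, so that
\[
D\le(1+\chi)\bra\max(h,1)\min(f\delta,f)\ket\le CLU+\Gamma^{10}.
\]
Here we have split the average at $h_c=C_1L$ as before. Equations (\ref{virial}), (\ref{meangap}), and (\ref{small}) give $U\le T+CL^{-2}\Pi$. We insert these bounds in Eq.~(\ref{energy}) and use $\Sigma\ge b\Pi$ and $\Pi\ge\Gamma^2$. The result is
\begin{equation}
\Gamma\Pi\le C(\zeta+\Gamma L)T .
\label{Tlow}
\end{equation}

\subsection{The exponents}

We now impose Eq.~(\ref{closure}). By Eq.~(\ref{apriori}), $T^{3/2}\le\zeta T\le C\Gamma$, and also $\epsilon\le2\Gamma$. The second alternative in Eq.~(\ref{upper}) therefore implies
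\begin{equation}
\Pi^{1+3/q}\lesssim\Gamma^{2/3}.
\label{crude}
\end{equation}
For fixed $\Delta>0$, the first alternative fails at small $\Gamma$. Hence $\Pi$ vanishes as a power of $\Gamma$, and so does $\Sigma$, by Eq.~(\ref{Bf}) with $B=1$. For $\Delta<0$, Eqs.~(\ref{stress}) and (\ref{meangap}) give the stated yield stress. This proves (i).

Next let $|\Delta|\le L^{-10}$. Either alternative in Eq.~(\ref{upper}) now gives $\rho\le4L^{-10}$, so Eqs.~(\ref{lower})--(\ref{Tlow}) hold. In particular, $\Sigma/\Pi=\mu_0+O(L^{-2})$. If $\zeta\le\Gamma L$, Eq.~(\ref{Tlow}) would give $\Pi\le C\Gamma^2L^3$, contradicting Eq.~(\ref{small}). Thus $\zeta>\Gamma L$ and $T/\zeta^2\to1$. Equations (\ref{energy}) and (\ref{Tlow}) then yield
\begin{equation}
\Gamma\Pi/C\le\zeta^3\le C\Gamma\Pi .
\label{eb}
\end{equation}
Up to constant factors, this means $T/\Pi=I^{2/3}$ and $\epsilon/\Pi=I^{4/3}$.

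The lower bound (\ref{lower}) now reads
\begin{equation}
\rho\ge I^{4/9}/(CL^{4/3}).
\label{rholow}
\end{equation}
Because $I\ge\Gamma/C$, it shows that $\Gamma$ is negligible compared with $\rho$. The second alternative in Eq.~(\ref{upper}) reads $\rho^3\lesssim I^{2/3}\rho^2+I^{4/3}$, which gives $\rho\lesssim I^{4/9}$ since $I\le1$. In either case, $\rho\lesssim\Delta_-+I^{4/9}$. The reverse inequality follows from Eqs.~(\ref{meangap}) and (\ref{rholow}). This proves Eq.~(\ref{eos}).

To solve it, note that $I^{4/9}=\Delta_*(\Delta_*^q/\Pi)^{2/9}$. For $\Delta\ge0$, we have $\Pi^{1/q}\lesssim I^{4/9}$, and hence $\Pi^{1/q}\lesssim\Delta_*\lesssim I^{4/9}$. Equation (\ref{eos}) becomes $I^{4/9}\approx\Delta+\Delta_*$. For $\Delta\le0$, these inequalities are reversed, and it becomes $\Pi^{1/q}\approx|\Delta|+\Delta_*$. This is Eq.~(\ref{regimes}), and (ii) is proved.

Finally, let $\Delta\ge0$, so that $\rho\approx I^{4/9}$. By Eqs.~(\ref{small}), (\ref{eb}), and (\ref{rholow}),
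\[
T/(\Pi\rho)\le CI^{2/9}L^{4/3}\le CL^{-14/9}.
\]
Equations (\ref{Ylow}) and (\ref{small}) thus give $\rho/2\le Y/\Pi\le CL^8\rho$. With Eq.~(\ref{stress}), this proves (iii).

\section{Interpretation of Eq.~(\ref{friction})}

At $\Rc$, the excess stress $\Sigma-\mu_0\Pi$ is a power of $\Gamma$ with its own exponent. For $\chi>0$, Eqs.~(\ref{eos}) and (\ref{mu}) give
\begin{equation}
\Sigma-\mu_0\Pi\approx\Gamma^{\alpha'},\qquad \alpha'=\frac{4(q+1)}{2q+9}.
\end{equation}
The relation $\phi=2(\alpha-\beta)/(2-\beta)$ of Ref.~\cite{HOS} therefore survives when $\alpha$ is replaced by $\alpha'$. The dependence on $q$ cancels in this combination. This resembles the observation in Ref.~\cite{HOS} that Hertzian contacts change the critical exponents but hardly change $\phi$.

To discuss a given pressure, we follow Ref.~\cite{HOS} and compare constant-volume states that have the same $\Pi$. Put
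\begin{equation}
I_0=\Pi^{9/(4q)}.
\end{equation}
Within the window of (ii), Eqs.~(\ref{eos}) and (\ref{mu}) imply
\begin{align}
-\Delta&\approx\Pi^{1/q} &&\text{for } I\ll I_0,\\
\Sigma/\Pi-\mu_0\approx\Delta&\approx I^{4/9} &&\text{for } I\gg I_0,
\label{wide}
\end{align}
where $\ll$ and $\gg$ mean separation by a sufficiently large power of $L$. In the first regime, the system is jammed. In the second, the friction law and the dilatancy law share one exponent, as was argued on different grounds in Ref.~\cite{DDLW}.

A line of constant pressure meets the critical state only near $I=I_0$. Nevertheless, Eq.~(\ref{wide}) holds far beyond that point. The reason is the exact relation
\begin{equation}
\frac{\Sigma}{\Pi}-\mu_0=\chi\Bigl(\Delta+\frac{U-T}{\Pi}\Bigr),
\end{equation}
which follows from Eqs.~(\ref{virial}) and (\ref{stress}). The free height $\Delta$ and the elastic compression $U/\Pi$ enter only through their sum, and it is this sum that $I$ controls \cite{fn:eff}. The same power law thus covers both the critical regime and the Bagnold regime. In this model, its wide range does not require the system to stay near the critical line.

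\section{Concluding remark}

We have derived the equation of state (\ref{eos}) and the exponents (\ref{exponents}) from the equation of motion (\ref{eom}). They are the same for all networks that satisfy (N1) and (N2), whatever the spatial dimension.

The proof also covers a viscous drag, for which $\zeta\in(0,1]$ is fixed and Eq.~(\ref{closure}) is dropped. Then $T\le C\Gamma$ and $\epsilon\approx\Gamma$, with constants that depend on $\zeta$. Equation (\ref{crude}) remains valid, and in the same window Eqs.~(\ref{meangap}), (\ref{upper}), and (\ref{lower}) give
\begin{equation}
\Delta_++\Pi^{1/q}\approx\Delta_-+(\Gamma/\Pi)^{1/3}.
\end{equation}
The viscosity diverges with the exponent $3$, and $\alpha=\beta=q/(q+3)$, which is $1/4$ for $q=1$. The values measured for overdamped harmonic disks are $2.77\pm0.20$ and $0.28\pm0.02$ \cite{OT11}.

For inertial flows, $\beta_{\rm B}=9/2$ lies closer to the measured $5.0\pm0.4$ than either of the earlier predictions. However, the dilatancy exponent $4/9$ exceeds the measured $0.39\pm0.01$. In addition, Eq.~(\ref{eb}) gives $\sqrt T/\Gamma\approx I^{-2/3}$, whereas frictionless spheres show an exponent near $1/2$ \cite{PR,DDLW}. These comparisons do not establish a common universality class.

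Indeed, the model differs from a packing of spheres in three respects. The dilation and collapse of contacts are prescribed, the dissipation is a drag, and (N1) excludes the arbitrarily weak forces that are central to Ref.~\cite{DDLW}. We have also not determined whether the logarithmic factors are real. Since Eq.~(\ref{key}) does not depend on (N1), extending the bounds to networks with weak forces is a natural next problem.

\begin{thebibliography}{99}
\bibitem{fn:slider}
Climbing and falling on asperities is a classical explanation of macroscopic friction. A single slider on a frictionless rough surface is discussed in Ref.~\cite{PR}.
\bibitem{fn:h}
For $h\ge1$, the generator maps $e^{\lambda h}$ to $\Gamma e^{\lambda h}[\lambda(b+\chi h)-(1+\chi)(1-e^{-\lambda})h]$. For small $\lambda>0$, the bracket tends to $-\infty$ as $h\to\infty$. Hence $\E e^{\lambda h}$ stays bounded, and time averaging gives a stationary law with this moment finite. The law can be chosen independently of $\Gamma$, which only rescales time.
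\bibitem{fn:lattice}
In these lattices, the bonds form straight lines, and each site lies on $d$ lines with independent directions. Taking the displacements along the lines as coordinates shows that $A$ lies between two positive multiples of the matrix for independent chains. The min-max principle then gives the eigenvalue count. In a periodic cell with the full lattice symmetry, all bonds are equivalent, so $(P_\omega)_{cc}=\tr P_\omega$. We have $w_c=1$, and $\omega_0$ is of the order of the inverse linear size.
\end{thebibliography}

\end{document}
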